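\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Physical singular solutions\\ of long Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singular solution of the Bethe equations of the periodic spin-$s$ XXX
chain is called physical if it passes a test due to Nepomechie and Wang.
Which solutions pass has been known only for short chains or very few
roots. We determine them for every spin and every number $M$ of roots,
provided that the length $N$ exceeds an explicit multiple of
$(M\log M)^{3}$. In particular, the only ones on an odd spin-1/2 chain are
$\{\frac{i}{2},-\frac{i}{2},\pm\frac{\sqrt 3}{2}\}$, for
$N\equiv 3 \pmod 6$. Under the weaker condition $N>(2M-4s-1)^{2}$, we show
that there are none on odd chains of half-odd-integer spin $s\ge 3/2$, and
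none for spin 1/2 on an explicit class of prime lengths. The proofs use
heights of algebraic numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

The periodic Heisenberg chain with $N$ sites,
\begin{equation}
H=\frac14\sum_{n=1}^{N}\left(\vec\sigma_{n}\cdot\vec\sigma_{n+1}-1\right),
\end{equation}
is the case $s=\frac12$ of a family of integrable spin-$s$ chains
\cite{Faddeev}. Their Bethe equations, in pole-free form, are
\begin{equation}
(\lambda_{j}+is)^{N}\prod_{k\ne j}(\lambda_{j}-\lambda_{k}-i)
=(\lambda_{j}-is)^{N}\prod_{k\ne j}(\lambda_{j}-\lambda_{k}+i)\,,
\qquad j=1,\ldots,M\,.
\label{BAE}
\end{equation}
Throughout, a solution means a set of $M$ distinct complex roots. It is
{\it singular} if it contains the exact string of length $2s+1$, so that it
has the form
\begin{equation}
\{is,\, i(s-1),\ldots,-is,\ \lambda_{1},\ldots,\lambda_{m}\}\,,
\qquad m=M-2s-1\,.
\label{sing}
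\end{equation}
The Bethe vector of such a solution needs regularization. Nepomechie and
Wang \cite{NW}, for $s=\frac12$, and Hao, Nepomechie and Sommese
\cite{HNS2}, for general $s$, found that the condition for obtaining an
eigenvector is
\begin{equation}
\left[(-1)^{2s}\prod_{j=1}^{m}\frac{\lambda_{j}+is}{\lambda_{j}-is}\right]^{N}=1\,.
\label{test}
\end{equation}
Following them, we call a singular solution {\it physical} if it satisfies
(\ref{test}).

The test (\ref{test}) is applied after the Bethe equations have been
solved, and it does not say which solutions will pass. The answer can
depend on the arithmetic of $N$. For example, take $s=\frac12$ and $M=3$.
For even $N$ the only physical singular solution has $\lambda_{1}=0$. For
odd $N$ there is none unless $3$ divides $N$, and then there are two,
\begin{equation}
\left\{\tfrac{i}{2},-\tfrac{i}{2},\tfrac{\sqrt3}{2}\right\},\qquad
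\left\{\tfrac{i}{2},-\tfrac{i}{2},-\tfrac{\sqrt3}{2}\right\}.
\label{sporadic}
\end{equation}
These were found numerically in \cite{HNS1} and derived by Giri and Deguchi
\cite{GD}. Unlike the solution for even $N$, they are not {\it symmetric},
i.e.\ invariant under $\lambda\mapsto-\lambda$.

For more roots, the available information is numerical. It covers $N\le14$
for $s=\frac12$ \cite{HNS1}, $N\le 8$ for $s=1,\frac32$ \cite{HNS2}, and a
graphical search at $M=4$ for particular odd lengths \cite{GD}. Kirillov and
Sakamoto \cite{KS} conjectured a description for even $N$, according to
which all physical singular solutions are symmetric. They left the case of
odd $N$ and $M$ as an open problem. We prove the following two results.

\medskip\noindent
{\bf Theorem A.} {\it Suppose that
\begin{equation}
N\ \ge\ 10^{9}\,\log(4s+2)\,(M\log M)^{3}\,.
\label{range}
\end{equation}
Then a singular solution is physical if and only if either $2sN$ is even
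and the solution is symmetric, or $s=\frac12$, $N\equiv3\pmod 6$ and the
solution is one of (\ref{sporadic}).}

\medskip\noindent
{\bf Theorem B.} {\it Suppose that $2s$ and $N$ are odd and that
$N>(2m+1)^{2}$. Then there is no physical singular solution if
$s\ge\frac32$. There is also none if $s=\frac12$, $N$ is prime, and the
subgroup of $(\mathbb Z/N\mathbb Z)^{\times}$ generated by $2$ and $-1$ has
index at most two.}\footnote{The condition on the index holds for all odd
primes below 100 except 31, 43, 73 and 89. Assuming the generalized Riemann
hypothesis, it holds for a positive proportion of all primes \cite{Hooley}.
Neither theorem uses that hypothesis.}

\medskip
Thus, in the range (\ref{range}), the number of physical singular solutions
of an odd spin-$\frac12$ chain is two if $M=3$ and $3\mid N$, and is zero
otherwise.

In Section \ref{sec:odd} we show that the quantities
$(\lambda_{j}+is)/(\lambda_{j}-is)$ have small height when $N\gg M$, and we
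deduce Theorem B from a congruence. In Section \ref{sec:general} we prove
Theorem A, using three estimates that are established in the Appendix.
Section \ref{sec:conclusion} lists what remains open.

Other treatments of singular solutions go back to \cite{AV}. The condition
(\ref{test}) has been rederived using a twist \cite{NW2} and using
$Q$-systems \cite{GJ,HJZ}, and the full spectrum has been described in terms
of discrete Wronskians \cite{MTV,Tarasov}. Those works characterize the
physical solutions by equations. Our aim is to decide which singular
solutions satisfy them.

\section{Excluding solutions for odd $N$}\label{sec:odd}

We first fix notation. Set
\begin{equation}
a=2s+1\,,\qquad z_{j}=\frac{\lambda_{j}+is}{\lambda_{j}-is}\,,\qquad
b(z)=\frac{az-1}{a-z}\,,\qquad \beta(z)=z\,b(z)\,.
\end{equation}
The reflection $\lambda\mapsto-\lambda$ becomes $z\mapsto1/z$. We have
$b(1/z)=1/b(z)$ and
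\begin{equation}
\beta(z)-1=\frac{a(z^{2}-1)}{a-z}\,,\qquad
\beta(z)+1=\frac{az^{2}-2z+a}{a-z}\,.
\label{betapm}
\end{equation}

Consider a maximal sequence of two or more roots spaced by $i$. Equation
(\ref{BAE}) for its top root forces that root to be $is$, and the equation
for its bottom root forces that root to be $-is$. So the only such sequence
is the string in (\ref{sing}). Hence $z_{j}\notin\{0,1,a,1/a\}$, and the
equations for $\lambda_{1},\ldots,\lambda_{m}$ can be written as
\begin{equation}
z_{j}^{N-1}=b(z_{j})\prod_{k\ne j}
\left(-\frac{z_{j}z_{k}-az_{j}+(a-2)z_{k}+1}{z_{j}z_{k}-az_{k}+(a-2)z_{j}+1}\right),
\label{reduced}
\end{equation}
where no numerator or denominator vanishes. Their product gives
$\prod_{j}z_{j}^{N}=\prod_{j}\beta(z_{j})$. Therefore (\ref{test}) is
equivalent to
\begin{equation}
\prod_{j=1}^{m}\beta(z_{j})=(-1)^{2sN}\,.
\label{relation}
\end{equation}
For a physical solution, both $\prod_{j}z_{j}$ and $\prod_{j}b(z_{j})$ are
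roots of unity.

Since $\beta(1/z)=1/\beta(z)$ and $\beta(-1)=1$, the left side of
(\ref{relation}) equals $1$ for a symmetric solution. {\it A symmetric
singular solution is therefore physical exactly when $2sN$ is even.} This
disposes of $m=0$, and from now on we consider a physical solution with
$m\ge1$.

A counterexample to either theorem would be a solution of finitely many
polynomial equations and inequations in the $z_{j}$ with rational
coefficients. By the Nullstellensatz there would then be a counterexample
with algebraic $z_{j}$. We may thus assume that all $z_{j}$ lie in a number
field $K$.

We use the standard properties of heights \cite{BG}. For each place $v$ of
$K$, let $|\cdot|_{v}$ extend the ordinary absolute value or the $p$-adic
one, with $|p|_{v}=1/p$. For a function $f_{v}$ of the place, put
\begin{equation}
\av{f}=\sum_{v}\frac{[K_{v}:\mathbb Q_{v}]}{[K:\mathbb Q]}\,f_{v}\,.
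\end{equation}
The weights of the places above a given prime add up to one, as do those of
the infinite places. The product formula says that $\av{\log|x|}=0$ for
$x\ne0$. The height is $h(x)=\av{\log^{+}|x|}$, where
$\log^{+}=\max(\log,0)$. It obeys $h(xy)\le h(x)+h(y)$ and
$h(x^{n})=|n|h(x)$. We also write
\begin{equation}
\ell_{v}(x)=\bigl|\log|x|_{v}\bigr|\,,\qquad \av{\ell(x)}=2h(x)\,.
\end{equation}

Let $h=\max_{j}h(z_{j})$. Each numerator and denominator on the right of
(\ref{reduced}) has degree at most one in each variable, and has integer
coefficients whose absolute values add up to at most $2a$. So the factor
$b(z_{j})$ has height at most $h+\log2a$, and each other factor has height
at most $2h+\log2a$. Choosing $j$ with $h(z_{j})=h$, we obtain for $N>2m$
\begin{equation}
h\le\frac{m\log2a}{N-2m}\,.
\label{height}
\end{equation}
Moreover $\sum_{j}\log|z_{j}|_{v}=0$ at every place. Hence the quantity
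$\Sigma_{v}=\sum_{j}\ell_{v}(z_{j})$ satisfies
\begin{equation}
\Sigma_{v}\ge2\max_{j}\ell_{v}(z_{j})\,,\qquad
\av{\Sigma}\le\frac{2m^{2}\log2a}{N-2m}\,.
\label{Sigma}
\end{equation}

We now prove Theorem B. Its hypotheses make $a$ even and give
$\prod_{j}\beta(z_{j})=-1$.

\paragraph{The case $s\ge\frac32$.}
Let $v$ be a finite place, and suppose that
$\ell_{v}(z_{j})<\log|2/a|_{v}$ for all $j$. Then $|z_{j}|_{v}>|a|_{v}$, so
$|a-z_{j}|_{v}=|z_{j}|_{v}$, and (\ref{betapm}) gives
\begin{equation}
|\beta(z_{j})-1|_{v}\le|a|_{v}\,e^{\ell_{v}(z_{j})}<|2|_{v}\,.
\end{equation}
By the ultrametric inequality $|\prod_{j}\beta(z_{j})-1|_{v}<|2|_{v}$, which
is false. Therefore $\Sigma_{v}\ge2\log|2/a|_{v}$ at every finite place, and
$\av\Sigma\ge2\log(a/2)$. Since $a\ge4$, (\ref{Sigma}) gives
\begin{equation}
N-2m\le m^{2}\,\frac{\log2a}{\log(a/2)}\le3m^{2}\,,
\end{equation}
contrary to $N>(2m+1)^{2}$.

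\paragraph{The case $s=\frac12$.}
Here $a=2$. Since $N-2m>4m^{2}$, (\ref{Sigma}) gives $\av\Sigma<\log2$. We
can therefore fix a place $v$ above $2$ with
\begin{equation}
\Sigma_{v}<\log2\,,\qquad \ell_{v}(z_{j})<\tfrac12\log2\,.
\label{good}
\end{equation}
Write $x\equiv y$ for $|x-y|_{v}<1$. We compute
$W=\sum_{j}(z_{j}+z_{j}^{-1})$ in two ways.

First, write $\beta(z_{j})=1+2\gamma_{j}$ with
$\gamma_{j}=(z_{j}^{2}-1)/(2-z_{j})$. By (\ref{good}) we have
$|2-z_{j}|_{v}=|z_{j}|_{v}$ and $|\gamma_{j}|_{v}\le e^{\ell_{v}(z_{j})}$.
In terms of the elementary symmetric functions $e_{k}$ of the $\gamma_{j}$,
relation (\ref{relation}) reads
\begin{equation}
1+e_{1}+2e_{2}+4e_{3}+\cdots=0\,.
\end{equation}
Since $|e_{k}|_{v}\le e^{\Sigma_{v}}<2$, it follows that $e_{1}\equiv-1$.
Furthermore,
\begin{equation}
\left|\gamma_{j}+z_{j}+z_{j}^{-1}\right|_{v}
=\left|\frac{2(z_{j}^{2}-z_{j}+1)}{z_{j}(2-z_{j})}\right|_{v}
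\le\tfrac12\,e^{2\ell_{v}(z_{j})}<1\,.
\end{equation}
Hence
\begin{equation}
W\equiv1\,.
\label{W1}
\end{equation}

Second, we use Baxter's equation in the variable $x=\frac12-i\lambda$, in
which the string is $\{0,1\}$ and $x_{j}=z_{j}/(z_{j}-1)$. Let $R(x)$ be a
multiple of $\prod_{j}(x-x_{j})$ whose largest coefficient has absolute
value one at $v$, and let $Q(x)=x(x-1)R(x)$. The Bethe equations say that
\begin{equation}
T(x)=\frac{x^{N}Q(x-1)+(x-1)^{N}Q(x+1)}{Q(x)}
\label{TQ}
\end{equation}
is a polynomial. By Gauss's lemma its coefficients are integral at $v$. Near
$x=0$ we have $T(x)=(x-1)^{N-1}(x+1)R(x+1)/R(x)+O(x^{N-1})$, so
\begin{equation}
T(0)=\prod_{j}z_{j}^{-1}\,,\qquad \frac{T'(0)}{T(0)}=2-N+2m-W\,.
\label{T0}
\end{equation}
In particular $T(0)$ is a unit.

Denote by a bar the reduction to the residue field of $v$, which has
characteristic two. Then (\ref{TQ}) becomes
\begin{equation}
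\bar T=A\,\rho\,,\qquad A(x)=x^{N}+(x+1)^{N}\,,\qquad
\rho(x)=\frac{\bar R(x+1)}{\bar R(x)}\,.
\end{equation}
As $N$ is odd, $A$ has the $N-1$ simple zeros $\zeta/(\zeta+1)$, where
$\zeta^{N}=1$ and $\zeta\ne1$. The poles of $\rho$ are therefore simple and
of the form $\xi_{k}=\zeta_{k}/(\zeta_{k}+1)$, with $k=1,\ldots,r$ and
$r\le m$. Since $\rho(x)\rho(x+1)=1$ and $\rho(\infty)=1$, we have
$\rho=\prod_{k}(x+1+\xi_{k})/(x+\xi_{k})$. Thus
\begin{equation}
\frac{\bar T'(0)}{\bar T(0)}=1+\sum_{k=1}^{r}\frac{1}{\xi_{k}(\xi_{k}+1)}
=1+\sum_{k=1}^{r}\left(\zeta_{k}+\zeta_{k}^{-1}\right).
\end{equation}
The left side vanishes by (\ref{W1}) and (\ref{T0}). We conclude that, for
any odd $N>(2m+1)^{2}$, a physical singular solution yields $N$th roots of
unity in $\overline{\mathbb F}_{2}$ with
\begin{equation}
1+\sum_{k=1}^{r}\left(\zeta_{k}+\zeta_{k}^{-1}\right)=0\,,\qquad r\le m\,.
\label{word}
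\end{equation}

For prime $N$ we finish with the argument that gives the square-root bound
for quadratic residue codes \cite{MS}. Write $\zeta_{k}=\zeta^{n_{k}}$ with
$\zeta$ a primitive $N$th root of unity, and set
\begin{equation}
c(X)=1+\sum_{k=1}^{r}\left(X^{n_{k}}+X^{-n_{k}}\right)
\in\mathbb F_{2}[X]/(X^{N}-1)\,.
\end{equation}
Then $c(1)=1$. By (\ref{word}), $c(\zeta^{g})=0$ for all $g$ in the group
$G$ generated by $2$ and $-1$. Let $t_{1},\ldots,t_{d}$ represent the cosets
of $G$. The product $c(X^{t_{1}})\cdots c(X^{t_{d}})$ equals $1$ at $X=1$
and vanishes at all other $N$th roots of unity, so it equals
$1+X+\cdots+X^{N-1}$. Counting terms gives $N\le(2m+1)^{d}$, which is
impossible for $d\le2$. This proves Theorem B.

\section{General chains}\label{sec:general}

We turn to Theorem A, and assume (\ref{range}). Since $m\ge1$, we have
$M\ge3$. Put $\Lambda=\log M$. Then (\ref{height}) gives
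\begin{equation}
h\le\frac{2\cdot10^{-9}}{M^{2}\Lambda^{3}}\,.
\label{small}
\end{equation}

Discard every $z_{j}$ whose reciprocal is also one of the $z_{k}$, including
$z_{j}=-1$ if present. If $a=2$, discard also any primitive sixth root of
unity; for such a number $\beta=-1$ by (\ref{betapm}). The discarded numbers
contribute a root of unity to $\prod_{j}b(z_{j})$. The set $J$ of remaining
indices therefore satisfies
\begin{equation}
\sum_{k\in J}\log|b(z_{k})|_{v}=0\quad\mbox{for all }v\,,\qquad
z_{j}z_{k}\ne1\quad\mbox{for all }j,k\in J\,.
\label{balance}
\end{equation}
We shall show that $J$ is empty. The idea is that (\ref{balance}) pairs
each place where $z_{j}$ is close to $a$ with some $z_{k}$ that is close to
$1/a$. This makes $z_{j}z_{k}$ close to $1$ too often for a number of small
height.

\paragraph{Roots of unity.}
Suppose first that $J$ is not empty and that all $z_{j}$ with $j\in J$ are
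roots of unity. Let $z$ be one of largest order $t$. Then $t\ge3$ and
$(a,t)\ne(2,6)$. Under these conditions, Zsigmondy's theorem \cite{Zs}
provides a prime $p$ modulo which $a$ has multiplicative order exactly $t$.
This prime does not divide $t$. It does divide the cyclotomic value
$\Phi_{t}(a)$, which is the norm of $a-z$ from $\mathbb Q(z)$.

Choose $v$ above $p$ with $|a-z|_{v}<1$. Since $p\nmid a^{2}-1$, we have
$|az-1|_{v}=1$, so $|b(z)|_{v}>1$. By (\ref{balance}), some $k\in J$ has
$|az_{k}-1|_{v}<1$, and then $|zz_{k}-1|_{v}<1$. The root of unity
$zz_{k}\ne1$ thus has order $p^{r}$ with $r\ge1$. It follows that $z_{k}$
has order $tp^{r}>t$, a contradiction.

\paragraph{Three estimates.}
For the remaining case, fix an integer $n\ge20$ and define
\begin{equation}
L_{v}(z)=\log^{+}|b(z)|_{v}\,,\qquad
D_{v}(\alpha)=\log^{+}\frac{\delta_{v}}{|\alpha-1|_{v}}\,,
\end{equation}
where $\delta_{v}=1$ for finite $v$ and $\delta_{v}=1/n$ for infinite $v$.
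The following statements are proved in the Appendix. In them $z,w,\alpha$
are nonzero elements of $K$, and $z,w\notin\{a,1/a\}$.

\begin{itemize}
\item[(i)] If $\beta(z)^{2}\ne1$, then $\av{L(z)}\ge\frac15-3h(z)$.

\item[(ii)] If $z\ne w$, then at every place
\[
\min\{L_{v}(z),L_{v}(w)\}\le D_{v}(z/w)+n\,[\ell_{v}(z)+\ell_{v}(w)]\,.
\]

\item[(iii)] Suppose that $\alpha^{t}\ne1$ for $1\le t<n$. Let
$\tau_{v}\ge0$ be real numbers and $1\le f_{v}\le n/2$ integers. Whenever
$\tau_{v}>0$, assume that $|\alpha^{f_{v}}-1|_{v}\le e^{-\tau_{v}}$ if $v$
is finite, and that $\tau_{v}\le D_{v}(\alpha)$ if $v$ is infinite. Then
\[
\av{\tau/f}\le\frac{2\log n}{n}+\frac43\,n\,h(\alpha)\,.
\]
\end{itemize}

\paragraph{Roots of infinite order.}
Suppose that $z=z_{j}$ is not a root of unity, for some $j\in J$. Then
$\beta(z)^{2}\ne1$. Indeed, otherwise $az^{2}-2z+a=0$ by (\ref{betapm}). For
$a=2$ this makes $z$ a root of unity. For $a\ge3$ it makes $z$ a quadratic
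number that is not an algebraic integer, so that $h(z)\ge\frac12\log2$,
contrary to (\ref{small}). Hence (i) applies to $z$.

We now bound $\av{L(z)}$ from above. Choose
\begin{equation}
P=\lceil100M\Lambda\rceil\,,\qquad n=\lceil500P\Lambda\rceil\,,\qquad
\eta=\frac{2\log n}{n}+3nh\,.
\end{equation}
By (\ref{balance}) we have $L_{v}(z)\le\sum_{k\in J}L_{v}(1/z_{k})$, and
therefore
\begin{equation}
L_{v}(z)\le\sum_{k\in J}\min\{L_{v}(z),L_{v}(1/z_{k})\}\,.
\end{equation}
Put $\alpha_{k}=zz_{k}\ne1$. Let $J'$ consist of those $k\in J$ for which
$\alpha_{k}$ is a root of unity of order less than $n$. Applying (ii), we
get $L_{v}(z)\le X_{v}+Y_{v}$, where
\begin{equation}
X_{v}=\sum_{k\in J\setminus J'}D_{v}(\alpha_{k})
+n\sum_{k\in J}[\ell_{v}(z)+\ell_{v}(z_{k})]\,,\qquad
Y_{v}=\sum_{k\in J'}D_{v}(\alpha_{k})\,.
\end{equation}
Since $X_{v}\ge0$, this improves to
\begin{equation}
L_{v}(z)\le X_{v}+\min\{L_{v}(z),Y_{v}\}\,.
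\label{XY}
\end{equation}
Estimate (iii), with $\tau_{v}=D_{v}(\alpha_{k})$, $f_{v}=1$ and
$h(\alpha_{k})\le2h$, gives
\begin{equation}
\av X\le m(\eta+4nh)\,.
\end{equation}

For the last term of (\ref{XY}) we distinguish three kinds of places. At an
infinite place $Y_{v}=0$, because a root of unity of order $2\le t<n$ lies
at distance at least $4/t$ from $1$.

At a place above $p$, the term $D_{v}(\alpha_{k})$ with $k\in J'$ vanishes
unless the order of $\alpha_{k}$ is a power of $p$. In that case it is at
most $(\log p)/(p-1)$. Each $k$ is thus associated with at most one prime,
and the places above primes $p>P$ contribute at most $m\log(P+1)/P$ in all.

Finally, let $v$ lie above a prime $p\le P$. As $m\le P$,
\begin{equation}
\min\{L_{v}(z),Y_{v}\}\le\frac{P}{p-1}\,\tau_{v}\,,\qquad
\tau_{v}=\min\{L_{v}(z),\log p\}\,.
\end{equation}
If $\tau_{v}>0$, then $|z|_{v}\le1$, since otherwise
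$|az-1|_{v}\le|z|_{v}=|a-z|_{v}$. It follows that both $|z-a|_{v}$ and
$|p|_{v}$ are at most $e^{-\tau_{v}}$. There are two possibilities.
\begin{itemize}
\item If $p\nmid a$, Fermat's theorem gives
$|z^{p-1}-1|_{v}\le e^{-\tau_{v}}$. We apply (iii) to $\alpha=z$, with
$f_{v}=p-1$ at all these places and $\tau_{v}=0$ elsewhere. Their total
contribution is at most $P\eta$.
\item If $p\mid a$, then $|z|_{v}\le e^{-\tau_{v}}$, so
$\tau_{v}\le\ell_{v}(z)$. These places contribute at most $2Ph$.
\end{itemize}

Combining these bounds with (i), and using $100m\le P$, we find
\begin{eqnarray}
\frac15&\le&3h+m(\eta+4nh)+P(\eta+2h)+\frac{m\log(P+1)}{P}\nonumber\\
&\le&\frac{2(m+P)\log n}{n}+4nPh+\frac{m\log(P+1)}{P}\,.
\label{final}
\end{eqnarray}
Now $\Lambda\ge\log3$, $P+1\le101M\Lambda$ and $n\le501P\Lambda$. Hence
\begin{equation}
\log n\le12\Lambda\,,\qquad nP\le6\cdot10^{6}M^{2}\Lambda^{3}\,,\qquad
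\log(P+1)\le6\Lambda\,.
\end{equation}
In view of (\ref{small}), the three terms in the last line of (\ref{final})
are at most $0.05$, $0.05$ and $0.06$. Their sum is less than $\frac15$.
This contradiction shows that $J$ is empty.

\paragraph{The exceptional root.}
For $s>\frac12$ we have now shown that the solution is symmetric. For
$s=\frac12$, either it is symmetric, or it consists of a symmetric set and
one further root $\lambda_{0}=\pm\frac{\sqrt3}{2}$, corresponding to
$z_{0}=e^{\pm i\pi/3}$.

In the latter case, the polynomial with these $M$ roots is
$q(\lambda)=(\lambda-\lambda_{0})q_{0}(\lambda)$, with $q_{0}$ even or odd.
Suppose that $q_{0}$ has a zero $\mu\ne\pm\frac i2$. The Bethe equation for
$\mu$ is
\begin{equation}
\left(\frac{\mu+\frac i2}{\mu-\frac i2}\right)^{N}=-\frac{q(\mu+i)}{q(\mu-i)}\,.
\end{equation}
Multiply it by the equation for $-\mu$, or square it if $\mu=0$. The left
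side becomes $1$ and $q_{0}$ cancels, leaving
\begin{equation}
(\lambda_{0}-i)^{2}-\mu^{2}=(\lambda_{0}+i)^{2}-\mu^{2}\,,
\end{equation}
which is false. So there is no such zero, and $M=3$.

Equation (\ref{reduced}) now reads $z_{0}^{N}=\beta(z_{0})=-1$, which holds
exactly when $N\equiv3\pmod6$. For such $N$, (\ref{relation}) holds as well,
so both solutions (\ref{sporadic}) are physical. Together with the statement
about symmetric solutions below (\ref{relation}), this proves Theorem A.

\section{Conclusion}\label{sec:conclusion}

In the range (\ref{range}), the condition (\ref{test}) has a closed-form
answer for every spin: apart from the two solutions (\ref{sporadic}), it
amounts to reflection symmetry together with the evenness of $2sN$. This
settles the odd-length problem of \cite{KS} in that range. It also implies
that an integer-spin chain in that range has no physical singular solution
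with $M$ even, since its string already contains the root $0$. The tables
in \cite{HNS2} show the same pattern for $s=1$ on short chains. The chains
of Theorem B are free of physical singular solutions up to $M$ of order
$\sqrt N$.

We have not treated $M$ comparable to $N$, or solutions with repeated roots,
and the constant in (\ref{range}) has not been optimized. It would be
interesting to know whether Theorem A holds for all $M\le sN$.

\appendix

\section{Appendix}

We prove the estimates (i)--(iii) of Section \ref{sec:general}. The
subscript $v$ is suppressed when the place is fixed.

\paragraph{Proof of (i).}
We use the familiar principle that a congruence bounds a height from below
(cf.\ \cite{BDM}). Let $\kappa=a$ for odd $a$ and $\kappa=2a$ for even $a$,
so that $\kappa\ge3$ and $\kappa\mid a^{2}$. By (\ref{betapm}),
\begin{equation}
\beta^{2}-1=\frac{\kappa\,g(z)}{(a-z)^{2}}\,,
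\end{equation}
where $\beta=\beta(z)$ and $g$ is a quartic polynomial with integer
coefficients. At every finite place we claim that
\begin{equation}
|\beta^{2}-1|\le|\kappa|\,e^{2\ell(z)}\max(1,|\beta|)^{2}\,.
\end{equation}
If $|z|>|a|$, this follows from $|a-z|=|z|$ and $|g(z)|\le\max(1,|z|)^{4}$.
If $|z|\le|a|$, then $|\kappa|e^{2\ell(z)}\ge|\kappa/a^{2}|\ge1$, and it is
the ultrametric inequality. At an infinite place,
$|\beta^{2}-1|\le2\max(1,|\beta|)^{2}$.

The product formula for $\beta^{2}-1\ne0$ now gives
\begin{equation}
0\le\log(2/\kappa)+4h(z)+2h(\beta)\,.
\end{equation}
Since $h(\beta)\le h(z)+\av{L(z)}$ and $\frac12\log\frac32>\frac15$, this
proves (i).

\paragraph{Proof of (ii).}
Let $t=\min\{L(z),L(w)\}$. We may assume that $t>0$.

At a finite place we then have $|z|,|w|\le1$, as noted in Section
\ref{sec:general}. So $|z-a|$ and $|w-a|$ are at most $e^{-t}$. Hence
$|z/w-1|\le e^{-t}/|w|$, which gives $t\le D(z/w)+\ell(w)$.

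At an infinite place, the identity
\begin{equation}
|b(z)|^{2}=1+\frac{(a^{2}-1)(|z|^{2}-1)}{|a-z|^{2}}
\end{equation}
shows that $|z|>1$, and likewise $|w|>1$. Suppose that $|z|\le\frac32$.
Because $a^{2}-1\le12(a-\frac32)^{2}$ for $a\ge2$, we get
\begin{equation}
|b(z)|^{2}\le1+12(|z|^{2}-1)\le|z|^{24}\,,
\end{equation}
so $t\le12\,\ell(z)$. Suppose instead that $|z|>\frac32$, so that
$\ell(z)>\frac25$. From
\begin{equation}
\frac1{b(z)}-\frac1{b(w)}=\frac{(a^{2}-1)(w-z)}{(az-1)(aw-1)}
\end{equation}
we obtain
\begin{equation}
|z/w-1|\le2e^{-t}\,\frac{a+1}{a-1}\,|z|\le6|z|e^{-t}\,.
\end{equation}
Therefore
\begin{equation}
t\le D(z/w)+\log6n+\ell(z)\le D(z/w)+\left(1+\tfrac52\log6n\right)\ell(z)\,.
\end{equation}
For $n\ge20$, both $12$ and $1+\frac52\log6n$ are less than $n$. This proves
(ii).

\paragraph{Proof of (iii).}
This is a version of the bounds for algebraic numbers close to $1$ due to
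Mignotte \cite{Mignotte} and his successors; see \cite{Amoroso} for a survey
and \cite{Bugeaud} for finite places. Consider the Vandermonde determinant
\begin{equation}
\Delta=\det\left(\alpha^{jk}\right)_{0\le j,k<n}
=\prod_{0\le j<k<n}(\alpha^{k}-\alpha^{j})\ \ne\ 0\,.
\end{equation}
It is a polynomial in $\alpha$ with integer coefficients, of degree
$\sigma=\sum_{k<n}k^{2}\le n^{3}/3$. We claim that
\begin{equation}
|\Delta|_{v}\le C_{v}\max(1,|\alpha|_{v})^{\sigma}
\exp\left(-\frac{n^{2}\tau_{v}}{4f_{v}}\right),
\label{vdm}
\end{equation}
with $C_{v}=1$ for finite $v$ and $C_{v}=n^{n/2}$ for infinite $v$.

Suppose that $\tau=0$. At a finite place (\ref{vdm}) is the ultrametric
inequality. At an infinite place it follows from Hadamard's inequality on
the unit circle and the maximum principle.

Suppose that $\tau>0$ and the place is finite. Then $|\alpha|=1$, so every
factor of $\Delta$ has absolute value at most $1$. Those with
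$j\equiv k\pmod f$ have absolute value at most $e^{-\tau}$. By convexity
their number is at least $\frac n2(\frac nf-1)\ge\frac{n^{2}}{4f}$.

Suppose that $\tau>0$ and the place is infinite. Then each of the
$n(n-1)/2\ge n^{2}/4$ factors obeys
\begin{equation}
|\alpha^{k}-\alpha^{j}|\le n|\alpha-1|\max(1,|\alpha|)^{k}
\le e^{-\tau}\max(1,|\alpha|)^{k}\,.
\end{equation}
This establishes (\ref{vdm}) in all cases. The product formula for $\Delta$
yields
\begin{equation}
\frac{n^{2}}{4}\av{\tau/f}\le\frac n2\log n+\frac{n^{3}}{3}\,h(\alpha)\,,
\end{equation}
which is (iii).

\end{document}
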